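\documentclass[12pt,a4paper,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\gp}{GP}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\w}[1]{\mathtt{#1}}

\title{\bfseries\Large A short proof that a conjecture of Lov\'asz\\[2pt]
has infinitely many counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lov\'asz conjectured in 1975 that the matching number of an $r$-partite hypergraph can always be lowered by deleting $r-1$ vertices. After Clow, Haxell, and Mohar had refuted this for $r=3$, Abiad, Garbe, Povill, and Spiegel showed that the line hypergraph of the generalized Petersen graph $\gp(5k+11,2)$ is a counterexample for every $k\ge 0$. Their proof is an induction whose three base cases are checked by computer. We give a short, direct and self-contained proof for the whole family that needs no computer.
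\end{abstract}

\section{Introduction}

A hypergraph $H$ is \emph{$r$-partite} if its vertices can be split into $r$ classes so that each edge has exactly one vertex in each class. Write $\nu(H)$ for its \emph{matching number}, the largest size of a family of disjoint edges, and $\tau(H)$ for the smallest size of a vertex set meeting all edges. Ryser's conjecture~\cite{Hen71} asserts that $\tau(H)\le (r-1)\,\nu(H)$ for $r$-partite $H$. The case $r=2$ is K\H{o}nig's theorem and the case $r=3$ is a theorem of Aharoni~\cite{Aha01}, while counterexamples for certain large $r$ have recently been announced~\cite{OAI26}. Lov\'asz~\cite{Lov75} proposed the following strengthening, from which Ryser's bound would follow by induction on $\nu(H)$.

\begin{conjecture}[Lov\'asz 1975]\label{conj:Lovasz}
Every $r$-partite hypergraph $H$ with $\nu(H)\ge 1$ has a set $S$ of $r-1$ vertices such that $\nu(H-S)<\nu(H)$.
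\end{conjecture}

Clow, Haxell, and Mohar~\cite{CHM25} showed that this fails for $r=3$, using the line hypergraph of the Biggs--Smith graph, and asked for an infinite family of counterexamples. Abiad, Garbe, Povill, and Spiegel~\cite{AGPS25} found one among the generalized Petersen graphs.

\begin{theorem}[\cite{AGPS25}]\label{thm:main}
For every $k\ge 0$, the line hypergraph of $\gp(5k+11,2)$ violates Conjecture~\ref{conj:Lovasz} for $r=3$. In particular, infinitely many connected cubic graphs give rise to counterexamples.
\end{theorem}

The task is to find, for any two edges of the graph, a maximum independent set containing none of their endpoints. In~\cite{AGPS25} this is done by computer for the graphs on $22$, $32$ and $42$ vertices. Larger graphs are handled inductively: one locates a long stretch away from the two edges, cuts out a part of it, and extends an independent set of the smaller graph. The argument also draws on the independence number of $\gp(n,2)$, taken from Fox, Gera, and St\u{a}nic\u{a}~\cite{FGS12}, and on an edge-coloring theorem of Castagna and Prins~\cite{CP72}. We know of no other proof.

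In this note we write the independent sets down directly. The two edges divide the graph into two arcs, and we fill each arc with a standard pattern that depends only on its length. Each arc loses at most $4/5$ of a vertex to rounding, and this is little enough for the resulting set to be maximum. The construction works for all but ten types of pairs, the same ten for every $k$, and three explicit patterns take care of those.

The family of graphs is that of~\cite{AGPS25}, and so is the use of the period-five pattern that we write as $\w{0abba}$: it is the piece inserted in their inductive step. The passage to independent sets, and the idea of sorting pairs of edges by distance with the help of symmetry, come from~\cite{CHM25}. Lemmas~\ref{lem:color} and~\ref{lem:five} are known from~\cite{CP72} and~\cite{FGS12}, respectively. We include a few lines of proof for each, so that the argument depends on no outside result. What is new is the two-arc construction, which replaces both the induction and the computation. We do not treat the sporadic examples for $r=3$ and $r=4$ that were also found by computer in~\cite{AGPS25}.

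\medskip
\noindent\textbf{Outline.} Section~\ref{sec:preliminaries} translates the problem into one about independent sets. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} notes two by-products.

\section{Preliminaries}\label{sec:preliminaries}

For a graph $G$ we write $V_G$ and $E_G$ for its sets of vertices and edges, $\alpha(G)$ for its independence number, and $S(v)$ for the set of edges at a vertex $v$. A set of vertices \emph{avoids} an edge if it contains neither endpoint.

\begin{definition}
The \emph{line hypergraph} $\mL(G)$ has vertex set $E_G$ and one hyperedge $S(v)$ for each $v\in V_G$.
\end{definition}

The following criterion underlies both~\cite{CHM25} and~\cite{AGPS25}.

\begin{lemma}\label{lem:criterion}
Let $G$ be cubic and $3$-edge-colorable, and suppose that any two edges of $G$ are avoided by a common maximum independent set. Then $\mL(G)$ is a counterexample to Conjecture~\ref{conj:Lovasz} for $r=3$.
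\end{lemma}

\begin{proof}
The three color classes show that $\mL(G)$ is $3$-partite. Distinct hyperedges $S(u)$ and $S(v)$ meet exactly when $u$ and $v$ are adjacent, so the matchings of $\mL(G)$ correspond to the independent sets of $G$. A matching survives the deletion of $e,f\in E_G$ exactly when its independent set avoids $e$ and $f$. Hence some maximum matching survives.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{definition}
For $n\ge 5$, the \emph{generalized Petersen graph} $\gp(n,2)$ is the connected cubic graph with vertices $a_i,b_i$ and edges
\[
s_i=a_ib_i,\qquad t_i=b_{i-1}b_{i+1},\qquad o_i=a_{i+2}a_{i+3}\qquad (i\in\ZZ_n).
\]
We call these three types \emph{spokes}, \emph{inner edges} and \emph{outer edges}.
\end{definition}

The reason for the shift in the index of $o_i$ is visible in Figure~\ref{fig:block}. We first dispose of the edge-coloring, which is a special case of~\cite{CP72}.

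\begin{lemma}\label{lem:color}
The graph $\gp(n,2)$ is $3$-edge-colorable for $n\ge 11$.
\end{lemma}

\begin{proof}
As usual, take the nonzero elements $K,L,M$ of $\ZZ_2^2$ as colors. Write $n=4p+3q$ with $p\in\{1,2,3\}$ and $q\ge0$. Let the cyclic sequence $(y_i)_{i\in\ZZ_n}$ consist of $p$ copies of $KKLL$ followed by $q$ triples, alternately $KMM$ and $KLL$. Then $y_{i-1}\ne y_{i+1}$ for all $i$, and $L$ is never next to $M$, that is, $y_i+y_{i+1}\ne K$. Color $t_i$ with $y_i$, color $s_i$ with $y_{i-1}+y_{i+1}$, and color $a_ia_{i+1}$ with $K+y_i+y_{i+1}$. The three colors at any vertex are nonzero and sum to zero, so they are distinct.
\end{proof}

An independent set $I$ of $\gp(n,2)$ contains at most one of $a_i$ and $b_i$. We record it as a cyclic word $x_0x_1\cdots x_{n-1}$, where $x_i=\w a$ if $a_i\in I$, $x_i=\w b$ if $b_i\in I$, and $x_i=\w 0$ otherwise. The words that arise are precisely those containing neither of the \emph{forbidden patterns} $\w{aa}$ and $\w{b}{*}\w{b}$, where $*$ is any letter. We call them \emph{admissible} and identify them with their independent sets. Note that $|I|$ equals $n$ minus the number of zeros.

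\begin{lemma}\label{lem:five}
Any five consecutive letters of an admissible word include a zero. Hence an admissible word has at least $\lceil n/5\rceil$ zeros.
\end{lemma}

\begin{proof}
Suppose that $x_1,\dots,x_5$ are nonzero. At least one of $x_2,x_4$ is $\w a$, so $x_3=\w b$. This forces $x_1=x_5=\w a$ and then $x_2=x_4=\w b$, which is forbidden.
\end{proof}

To build admissible words, call a (non-cyclic) word a \emph{block} if it starts with $\w0$, does not end with $\w b$, and contains no forbidden pattern. Joining blocks, in a row or in a cycle, never creates a forbidden pattern: one that ran across a junction would have to be $\w{b0b}$, and the block before the junction would end with $\w b$. Our standard blocks are
\[
w_1=\w{0},\quad w_2=\w{0a},\quad w_3=\w{0ba},\quad w_4=\w{0aba},\quad w_5=\w{0abba},\quad w_{j+5}=w_5\,w_j .
\]
We also let $w_0$ be the empty word. Thus $w_j$ has length $j$ and exactly $\lceil j/5\rceil$ zeros.

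\begin{figure}[htp]
\centering
\begin{tikzpicture}[x=1.5cm,y=0.9cm]
  \foreach \j in {0,...,6} {\coordinate (a\j) at (\j,0);}
  \foreach \j in {1,3,5} {\coordinate (b\j) at (\j,1);}
  \foreach \j in {0,2,4,6} {\coordinate (b\j) at (\j,-1);}
  \foreach \h in {-1,0,1} {\draw (-0.4,\h) -- (6.4,\h);}
  \foreach \j in {0,...,6} {\draw (a\j) -- (b\j);}
  \draw[line width=2.4pt] (a1) -- node[left] {$s_i$} (b1);
  \draw[line width=2.4pt] (b0) -- node[above] {$t_i$} (b2);
  \draw[line width=2.4pt] (a3) -- node[above] {$o_i$} (a4);
  \foreach \j in {0,...,6} {
    \draw[fill=white] (a\j) circle (3.5pt);
    \draw[fill=white] (b\j) circle (3.5pt);
  }
  \foreach \p in {a0,a2,b3,b4,a5} {\fill (\p) circle (3.5pt);}
  \foreach \j/\c in {0/a,1/0,2/a,3/b,4/b,5/a,6/0}
    {\node[anchor=base] at (\j,-1.9) {$\mathtt{\c}$};}
\end{tikzpicture}
\caption{The block $\w{0abba}$ starting at position $i$. The vertices $a_j$ lie on the middle line, and the vertices $b_j$ alternately above and below it. The independent set (black) avoids the three bold edges.}
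\label{fig:block}
\end{figure}

\begin{lemma}\label{lem:start}
Suppose that one of the blocks in a cyclic concatenation of blocks is $w_j$, where $j\ge1$, and that it starts at position $i$. Then the word avoids $s_i$, it avoids $t_i$ if $j\ne3$, and it avoids $o_i$ if $j\ge5$.
\end{lemma}

\begin{proof}
We have $x_i=\w0$. The letter $x_{i-1}$ ends a block and so is not $\w b$. If $j\ne3$, then $x_{i+1}$ is $\w0$ (for $j=1$) or $\w a$. If $j\ge5$, then $x_{i+2}=x_{i+3}=\w b$.
\end{proof}

We can now verify the hypothesis of Lemma~\ref{lem:criterion}.

\begin{theorem}\label{thm:avoid}
Let $n=5m+1$ with $m\ge2$. Any two edges $e,f$ of $\gp(n,2)$ are avoided by a common maximum independent set.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:five}, it suffices to find an admissible word with at most $m+1$ zeros that avoids $e$ and $f$.

Place each edge at its midpoint on the circle $\mathbb R/n\ZZ$, so that $s_i$ and $t_i$ are at $i$ and $o_i$ is at $i+5/2$. Let $d\in[0,n/2]$ be the distance between $e$ and $f$ on this circle. Rotations and reflections of $\ZZ_n$ induce automorphisms of the graph, so only $d$ and the types of the two edges matter. Name the edges so that the type of $e$ comes no later than that of $f$ in the list spoke, inner, outer. We may then assume that
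\[
e\in\{s_0,t_0,o_0\},\quad f\in\{s_\ell,t_\ell,o_\ell\},\quad\text{where}\quad
\ell=\begin{cases} d-5/2&\text{if only $f$ is outer,}\\ d&\text{otherwise.}\end{cases}
\]

If $\ell\ge0$, take the admissible word
\[
w_\ell\,w_{n-\ell}.
\]
Its number of zeros is
\[
\Big\lceil\frac{\ell}{5}\Big\rceil+\Big\lceil\frac{n-\ell}{5}\Big\rceil\le\frac{n+8}{5}<m+2 .
\]
As $n-\ell\ge n/2>5$, Lemma~\ref{lem:start} shows that it avoids $s_\ell$, $t_\ell$ and $o_\ell$. So it avoids $f$, and also $e$ if $\ell=0$. For $\ell\ge1$ the same lemma shows that it avoids $e$, unless $e$ is outer and $\ell\le4$, or $e$ is inner and $\ell=3$. Together with the case $\ell<0$, this leaves ten pairs:
\begin{enumerate}[label=(\roman*)]\itemsep0pt
\item both edges are outer and $d\in\{1,2,3,4\}$;
\item $e$ is inner, and either $f$ is inner and $d=3$, or $f$ is outer and $d=11/2$;
\item $e$ is a spoke or inner, $f$ is outer, and $d\in\{1/2,3/2\}$.
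\end{enumerate}
Each of the three words $u$ in the table below is a block of length $11$ with three zeros, so $u\,w_{n-11}$ is admissible and has $3+(m-2)=m+1$ zeros. With positions counted from $0$, it avoids the pairs listed next to $u$, and these represent all ten cases.
\begin{center}
\begin{tabular}{@{}llcl@{}}
\toprule
$u$ & types & $d$ & avoided pair\\
\midrule
$\w{0bb\,0ab\,0abba}$ & outer, outer & $1$ & $a_0a_1,\ a_1a_2$\\
 & outer, outer & $2$ & $a_0a_1,\ a_2a_3$\\
 & outer, outer & $3$ & $a_2a_3,\ a_5a_6$\\
 & outer, outer & $4$ & $a_1a_2,\ a_5a_6$\\
 & spoke, outer & $1/2$ & $a_0b_0,\ a_0a_1$\\
 & spoke, outer & $3/2$ & $a_0b_0,\ a_1a_2$\\
 & inner, outer & $1/2$ & $b_4b_6,\ a_5a_6$\\
\midrule
$\w{0a\,0bba\,0abba}$ & inner, outer & $3/2$ & $b_0b_2,\ a_2a_3$\\
\midrule
$\w{0ba\,0ba\,0abba}$ & inner, outer & $11/2$ & $b_5b_7,\ a_0a_1$\\
 & inner, inner & $3$ & $b_0b_2,\ b_3b_5$\\
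\bottomrule
\end{tabular}
\end{center}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:color} and Theorem~\ref{thm:avoid} with $m=k+2$ show that Lemma~\ref{lem:criterion} applies to $\gp(5k+11,2)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

No other graph $\gp(n,2)$ with $n\ge5$ gives a counterexample. Lemma~\ref{lem:five} and the word $w_n$ recover the known formula $\alpha(\gp(n,2))=n-\lceil n/5\rceil$, see~\cite{BHM08,FGS12}. By the same lemma, an admissible word avoiding $s_0$ and $s_1$ has at least $1+\lceil (n-1)/5\rceil$ zeros, which exceeds $\lceil n/5\rceil$ unless $n\equiv1\pmod 5$. For $n=6$, the edges $a_0b_0$ and $b_2b_4$ cover $b_0$ and all its neighbors, so no maximal independent set avoids both.

Clow, Haxell, and Mohar~\cite{CHM25} also put forward a weaker form of Conjecture~\ref{conj:Lovasz}: for some $1\le j\le r-1$, deleting a suitable set of $j(r-1)$ vertices lowers the matching number by at least $j$. Whether all the examples of~\cite{AGPS25} satisfy it was left open there. Every member of the family in Theorem~\ref{thm:main} does, with $j=2$. Indeed, let $n=5m+1$. An admissible word avoiding $s_0,s_1,s_2,s_3$ has zeros in these four positions and, by Lemma~\ref{lem:five}, at least $m-1$ more among the remaining $5m-3$. This is at least two more than the minimum of $m+1$.

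\end{document}
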